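\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\title{Short proofs on the intersection of sectional-hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bautista and Morales proved that two transitive sets, one positively and one negatively sectional-hyperbolic, meet in a hyperbolic set. They also described the intersection when transitivity is dropped. We derive both theorems from one elementary fact: a common singularity repels in the first set or attracts in the second. We then build, from explicit equations, a star flow on $S^3$ with two homoclinic classes of opposite types meeting in a periodic orbit. The decomposition they state for the chain recurrent set of such a flow turns out to be impossible. We prove it for the nonwandering set, and their counterexample to the conjecture of Zhu, Shi, Gan and Wen stands.
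\end{abstract}

\maketitle

\section{Introduction}

\noindent
Uniform hyperbolicity does not allow regular orbits to accumulate on a singularity, and so it misses the Lorenz attractor. Sectional-hyperbolicity \cite{MM} covers that example by asking for expansion of area along a central subbundle. The price is the loss of symmetry under time reversal: there is a \emph{positive} notion, for the flow, and a \emph{negative} one, for the reversed flow.

Bautista and Morales \cite{BM} studied how sets of the two kinds can meet. They showed that the intersection is hyperbolic when both sets are transitive, and they described it in general. They also gave a three-dimensional counterexample to the conjecture that the chain recurrent set of a star flow is a disjoint union of one set of each kind \cite{ZGW,SGW}. That example was later placed within the theory of multisingular hyperbolicity \cite{BL,BLJ}, and robust examples were found in dimension five \cite{dL}.

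The proofs of the two intersection theorems in \cite{BM} use an auxiliary notion of almost hyperbolicity, a study of the orbits passing by a singularity, a separate lemma on its eigenvalues, and the Hyperbolic Lemma. We replace all this by two short lemmas, which use neither invariant manifolds nor the domination inequality. The first combines the argument locating the flow direction in \cite{AAS} with the splitting found at regular points in \cite[Lemma 3.4]{BM}. The saving comes from reading that splitting at the singularities and then following the speed $\|X\|$.

For the example we keep the plan of \cite{BM}, which is to join the singular horseshoe of Labarca and Pacifico \cite{LP} to its time reversal. One formula replaces the deformations described there by pictures, and no result on singular horseshoes is assumed. The star property is reduced to the absence of bounded orbits for the action of the unperturbed flow on bivectors. Arguments by absence of bounded orbits go back to \cite{SS,Ma,CFS}. For singular flows, the action on bivectors appears in \cite{AS} and, as a reparametrized linear Poincar\'e flow, in \cite{dL}.

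One assertion about the example has to be corrected, as explained after Corollary \ref{cor}. All references to \cite{BM} are to its arXiv version.

\section{Statement of the results}

\noindent
A \emph{flow} is a $C^1$ vector field $X$ on a closed Riemannian manifold $M$, and $X_t$ is its time-$t$ map. We write $\alpha(x)$ and $\omega(x)$ for the limit sets of $x$. A compact invariant set is \emph{transitive} if it equals $\omega(x)$ for one of its points $x$.

Splittings are understood to be continuous and $DX_t$-invariant. A subbundle $E$ is \emph{contracting} if $\|DX_t|_E\|\le Ke^{-\lambda t}$ for some $K,\lambda>0$ and all $t\ge0$. It is \emph{expanding} if it is contracting for $-X$. A compact invariant set is \emph{hyperbolic} if it has a splitting $E^s\oplus\R X\oplus E^u$ with $E^s$ contracting and $E^u$ expanding.

\begin{defi}
A compact invariant set $\Lambda$ is \emph{positively sectional-hyperbolic} if its singularities are hyperbolic and there are a splitting $T_\Lambda M=E^s\oplus F$, with $E^s$ contracting, and constants $K,\lambda>0$ such that
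$$
\|DX_t|_{E^s_x}\|\,\|DX_{-t}|_{F_{X_t(x)}}\|\le Ke^{-\lambda t},
\qquad
\|DX_tu\wedge DX_tv\|\ge K^{-1}e^{\lambda t}\|u\wedge v\|
$$
for all $x\in\Lambda$, $u,v\in F_x$ and $t\ge0$. It is \emph{negatively sectional-hyperbolic} if this holds for $-X$.
\end{defi}

As in \cite{BM}, the dimensions of $E^s$ and $F$ are unrestricted. The next two statements contain Theorems 2.2 and 2.4 of \cite{BM} and their corollaries.

\begin{theorem}\label{A}
Let $\Lambda_+$ and $\Lambda_-$ be transitive sets which are, respectively, positively and negatively sectional-hyperbolic. Then $\Lambda_+\cap\Lambda_-$ is hyperbolic. It contains a singularity only if $\Lambda_+$ or $\Lambda_-$ reduces to that singularity.
\end{theorem}

\begin{theorem}\label{B}
Let $\Lambda_+$ and $\Lambda_-$ be, respectively, positively and negatively sectional-hyperbolic (they may coincide). Then $\Lambda_+\cap\Lambda_-$ splits into three disjoint, possibly empty parts: a nonsingular hyperbolic set $H$, a finite set $S$ of singularities, and a set $R$ of regular points whose $\alpha$- and $\omega$-limit sets lie in $H\cup S$.
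\end{theorem}

A \emph{homoclinic class} is the closure of the transverse homoclinic points of a periodic saddle. By the Birkhoff--Smale theorem it is transitive and its hyperbolic periodic points are dense. For the chain recurrent set $CR(X)$ and its classes we refer to \cite{Co}. A flow is \emph{star} if all singularities and periodic orbits of all $C^1$-nearby flows are hyperbolic.

\begin{theorem}\label{C}
There is a star flow on $S^3$ whose nonwandering set is the disjoint union of a periodic sink $O_1$, a periodic source $O_2$, a singular source $s_-$, a singular saddle $s_+$, and a set $H_-\cup H_+$, where $H_-$ and $H_+$ are homoclinic classes and
\begin{itemize}
\item $H_+$ is positively, but not negatively, sectional-hyperbolic;
\item $H_-$ is negatively, but not positively, sectional-hyperbolic;
\item $H_-\cap H_+$ is a single periodic orbit.
\end{itemize}
The remaining chain recurrent points have both limit sets in $H_-\cup H_+$.
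\end{theorem}

The set $H_-\cup H_+$ is connected, so it cannot be shared between two disjoint compact sets. This gives the counterexample of \cite[Corollary 2.9]{BM}.

\begin{corollary}\label{cor}
The chain recurrent set of this star flow cannot be partitioned into a positively and a negatively sectional-hyperbolic set.
\end{corollary}

Theorem 2.6 of \cite{BM} states the decomposition of Theorem \ref{C} for the chain recurrent set instead of the nonwandering set. The following result shows that no flow satisfies that version.

\begin{proposition}\label{D}
Let $H_+$ and $H_-$ be homoclinic classes which are, respectively, positively and negatively sectional-hyperbolic. Suppose that $H_+\cap H_-$ is a periodic orbit $P$ and that neither class reduces to $P$. Then the chain recurrent class of $P$ contains a regular nonperiodic orbit outside $H_+\cup H_-$.
\end{proposition}

\section{Proof of Theorems \ref{A} and \ref{B}}

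\noindent
Let $E^s\oplus F$ be the splitting over $\Lambda_+$ and $E^u\oplus G$ the splitting over $\Lambda_-$. Thus $E^u$ is expanding and $DX_t$ contracts area along $G$. Put $\Lambda=\Lambda_+\cap\Lambda_-$.

\begin{lemma}\label{split}
We have $X\in F$ on $\Lambda_+$ and $X\in G$ on $\Lambda_-$. Over $\Lambda$, the spaces $E^c=F\cap G$ have dimension at most one, and
$$
F=E^c\oplus E^u,\qquad G=E^s\oplus E^c.
$$
In particular, every nonsingular compact invariant subset of $\Lambda$ is hyperbolic.
\end{lemma}

\begin{proof}
The projection $\pi$ onto $E^s$ along $F$ is bounded and commutes with $DX_t$. If a vector $v$ over $\Lambda_+$ has bounded backward orbit, then
$$
\|\pi v\|=\|DX_t\,\pi\,DX_{-t}v\|\le Ke^{-\lambda t}\|\pi\|\,\|DX_{-t}v\|\longrightarrow0
\qquad(t\to\infty),
$$
so $v\in F$. Hence $X\in F$ on $\Lambda_+$ and $E^u\subset F$ on $\Lambda$. Intersecting $TM=G\oplus E^u$ with $F$ gives $F=E^c\oplus E^u$. Reversing time gives the claims about $G$. The area of a parallelogram in $E^c$ would tend both to infinity and to zero, so $\dim E^c\le1$. At regular points of $\Lambda$ we get $E^c=\R X$, and so $TM=E^s\oplus\R X\oplus E^u$.
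\end{proof}

Say that a singularity $\sigma$ \emph{attracts in} a compact invariant set $\Gamma$ if it has a neighborhood $U$ in $\Gamma$ on which $X_t\to\sigma$ uniformly as $t\to\infty$. It \emph{repels in} $\Gamma$ if it attracts for $-X$. In either case,
\begin{equation}\label{om}
x\in\Gamma\ \text{ and }\ \sigma\in\omega(x)\quad\Longrightarrow\quad\omega(x)=\{\sigma\}.
\end{equation}
This is clear if $\sigma$ attracts. If it repels, then $x\in X_{-t}(U)$ for arbitrarily large $t$, so $x=\sigma$.

\begin{lemma}\label{key}
Every singularity $\sigma\in\Lambda$ repels in $\Lambda_+$ or attracts in $\Lambda_-$.
\end{lemma}

\begin{proof}
The space $E^c_\sigma$ is zero or an eigenline of $DX(\sigma)$ with nonzero eigenvalue. By Lemma \ref{split}, either $F_\sigma$ is expanding or $G_\sigma$ is contracting. Reversing time if necessary, assume the former. Then there is $T>0$ such that $\|DX_{-T}|_{F_x}\|\le\frac12$ for $x$ in a compact neighborhood $N$ of $\sigma$ in $\Lambda_+$, which we choose with no other singularity. Since $X(x)\in F_x$,
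$$
\|X(X_{-T}(x))\|\le\tfrac12\|X(x)\|\qquad(x\in N).
$$
The sets $U_\epsilon=\{x\in N:\|X(x)\|<\epsilon\}$ form a basis of neighborhoods of $\sigma$ in $\Lambda_+$. For small $\epsilon$ we have $X_{-T}(U_\epsilon)\subset N$, hence $X_{-T}(U_\epsilon)\subset U_{\epsilon/2}$. So $\sigma$ repels in $\Lambda_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\Lambda$ has no singularity, apply Lemma \ref{split}. If it has one, $\sigma$, then Lemma \ref{key} and \eqref{om} show that one of the transitive sets $\Lambda_\pm$ is $\{\sigma\}$. Then $\Lambda=\{\sigma\}$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The set $S$ of singularities in $\Lambda$ is finite, since they are hyperbolic. By Lemma \ref{key} each of them attracts or repels in $\Lambda$. Let $W$ be the union of their basins in $\Lambda$, forward or backward accordingly. It is invariant and open in $\Lambda$. Put $H=\Lambda\setminus W$ and $R=W\setminus S$. Then $H$ is hyperbolic by Lemma \ref{split}. If $x\in\Lambda$ and $\omega(x)\not\subset H$, then $\omega(x)$ meets $W$, so it contains a singularity, and by \eqref{om} it equals that singularity. The same holds for $\alpha(x)$.
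\end{proof}

\section{Proof of Theorem \ref{C}}

\noindent
We suspend a horseshoe with three legs and insert a plug in each outer leg. The star property will come from the following criterion.

\begin{lemma}\label{star}
Let $X$ be a flow whose singularities are hyperbolic. Suppose that no nonzero bivector $\beta\in\wedge^2T_pM$ with $p\in CR(X)$ and $X(p)\wedge\beta=0$ has a bounded orbit $\{\wedge^2DX_t\,\beta\}_{t\in\R}$. Then $X$ is star.
\end{lemma}

\begin{proof}
Nearby flows have only hyperbolic singularities. So if $X$ is not star, there are flows $Y^n\to X$ with nonhyperbolic periodic orbits $\gamma_n$. Along $\gamma_n$ the bivectors $Y^n\wedge\xi$ form a copy of the normal bundle, on which the period map has an eigenvalue of modulus one. Hence some nonzero bivector of this form has a bounded orbit. Moving along that orbit and rescaling, we get a unit bivector $\beta_n$ at some $p_n\in\gamma_n$ with
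$$
Y^n(p_n)\wedge\beta_n=0,\qquad\|\wedge^2DY^n_t\,\beta_n\|\le2\quad(t\in\R).
$$
A limit $(p,\beta)$ has the same properties for $X$. Also $p\in CR(X)$, because the $\gamma_n$ provide arbitrarily fine closed chains for $X$. This is a contradiction.
\end{proof}

\step{The plug}
Fix a smooth even function $\varphi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Fix a smooth function $b$, equal to $1$ outside a compact subset of $(0,3)$, whose only zeros are $1$ and $2$, with $b(z)=2-2z$ for $|z-1|\le\frac14$ and $b'(2)=2$. For $a\in\{-4,1\}$ define a field on the slab $\R^2\times[0,3]$ by
$$
Z_a:\qquad\dot u=au,\qquad\dot v=3v,\qquad\dot z=1-\varphi(u)\varphi(v)(1-b(z)).
$$
Its singularities are $(0,0,1)$ and $(0,0,2)$, with eigenvalues $(a,3,-2)$ and $(a,3,2)$. We call them $\sigma_+,s_+$ when $a=-4$, and $\sigma_-,s_-$ when $a=1$. A half-orbit staying in the slab converges to one of them, since the exponentials $u,v$ must tend to $0$, and then $\dot z=b(z)$.

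Where $|u|\le1$, the field $Z_{-4}$ is the product of $\dot u=-4u$ with the planar field $W_3$ below. Where $|v|\le1$, the field $Z_1$ is the product of $\dot v=3v$ with $W_1$. Here
$$
W_\mu:\qquad\dot w=\mu w,\qquad\dot z=1-\varphi(w)(1-b(z))
$$
is a Cherry cell (compare \cite{PM}), with a saddle at $(0,1)$ and a source at $(0,2)$. Note that $\dot z=b(z)$ for $|w|\le1$, that $\dot z=1$ for $|w|\ge2$, and that going from $|w|=1$ to $|w|=2$ takes time $(\log2)/\mu$. As planar orbits do not cross, this gives two properties.
\begin{itemize}
\item[(C1)] The bottom point $w=0$ flows to the saddle. The rest of the bottom is carried by an increasing diffeomorphism onto the complement of a segment $[-\eta,\eta]$ of the top, where $\eta=\eta_\mu>0$. The ends of this segment come from the saddle, and its interior comes from the source.
\item[(C2)] An orbit coming from the bottom or from the saddle visits the rectangle $\{|w|\le1,\ |z-1|\le\frac14\}$, where $W_\mu$ is linear, at most once. It spends a uniformly bounded time in the rest of the strip.
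\end{itemize}

\step{The flow}
In the coordinates $(ue^{-az},ve^{-3z},z)$, the field $Z_a$ equals $\partial_z$ outside a compact subset of the open slab. So we may stack the two plugs in $\R^2\times[-3,3]$, with coordinates $(x,y,z)$, as follows:
\begin{align*}
&Z_{-4}\text{ on }0\le z\le3, && x=2ue^{4z}, && y=c+\epsilon ve^{-3z};\\
&Z_1\text{ shifted to }-3\le z\le0, && x=1+\epsilon ue^{-z}, && y=2ve^{-3z}.
\end{align*}
Here $c=1+\epsilon\eta_3e^{-9}$. We fix $\epsilon>0$ so small and $L>2$ so large that $c<\frac32$ and the field is $\partial_z$ outside compact subsets of the open boxes
$$
B_+=(-L,L)\times(\tfrac12,\tfrac32)\times(0,3),\qquad
B_-=(\tfrac12,\tfrac32)\times(-L,L)\times(-3,0).
$$
An orbit entering the upper plug with $|x|\le2$ stays in its product region $|u|\le1$. An orbit leaving the lower plug with $|y|\le2$ has stayed in its product region $|v|\le1$. The unstable separatrices of $\sigma_+$ leave the upper plug at $(x,y)=(0,1)$ and $(0,2c-1)$. The stable separatrix of $\sigma_-$ enters the lower plug at $(1,0)$.

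Let $Q=[-L,L]^2$, and let $D$ be the disk formed by $Q$ and two caps attached to its top and bottom. Take $k$ with $L/k<c-1$; a second lower bound on $k$ is imposed below. For $i=-1,0,1$ put $A_i=\{(x,y)\in Q:|y-i|\le L/k\}$. Let $f:D\to\operatorname{int}D$ be Smale's horseshoe \cite{Sm} in the shape of an S, with
$$
f(x,y)=(x/k,\,ky)\ \text{ on }A_0,\qquad
f(x,y)=(-i-x/k,\,-k(y-i))\ \text{ on }A_i\quad(i=\pm1).
$$
The rest of $D$ is sent into the caps, which are interchanged and attracted to a hyperbolic sink of period two.

Glue $(p,3)$ to $(f(p),-3)$ in $D\times[-3,3]$ to obtain a solid torus $V$. Extend the suspension flow $\partial_z$ to $S^3$ in the usual way, by attaching a solid torus around a hyperbolic periodic source $O_2$. Finally, replace $\partial_z$ in $B_\pm$ by the plugs. This is the flow $X$. Orbits not contained in $V$ lie in $W^u(O_2)$, and the caps lie in the basin of a periodic sink $O_1$. We identify $D$ with the section $D\times\{0\}$.

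\step{The recurrent orbits}
Points of $Q$ with $|y|>2$ go to the caps, and those with $|x|>2$ come from $O_2$. A regular orbit in $W^s(s_+)$ enters the upper plug with $|x|>2$, by (C1), so it lies in the open set $W^u(O_2)$. A nontrivial chain recurrent class containing a hyperbolic singularity contains regular points of its stable manifold. Hence $\{s_+\}$ is a whole class. Moreover, a point near $s_+$ lies in $W^u(s_+)$ or has a backward orbit passing close to a fixed fundamental domain of $W^s(s_+)$, and then it lies in $W^u(O_2)$. Therefore the invariant set
$$
\Lambda=S^3\setminus\big(W^s(O_1)\cup W^u(O_2)\cup W^u(s_-)\cup W^u(s_+)\big)
$$
is compact, and
\begin{equation}\label{cr}
CR(X)\subset O_1\cup O_2\cup\{s_-,s_+\}\cup\Lambda.
\end{equation}

Follow an orbit from a point $(x,y)\in Q$ with $|x|\le2$. It converges to $\sigma_+$ (if $y=c$), or goes to the caps without meeting $B_-$, or reaches the gluing in a strip $A_i$.
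\begin{itemize}
\item Through $A_0$, it misses both boxes and returns to $Q$ at $(x/k,ky)$.
\item Through $A_1$, it started with $y>0$. By (C1) it reaches $A_1$ below height $1$, since $A_1$ lies below height $2c-1$. So it misses $B_-$ and returns with $|x|<2$ and $y>0$.
\item Through $A_{-1}$, it started with $y<0$ and enters the lower plug with $u$ of the sign of $-x$. It converges to $\sigma_-$ or returns with $0<x<2$.
\end{itemize}
Put $B'=B_-\cap\{x>1\}=B_-\cap\{u>0\}$. By induction, for any orbit:
\begin{itemize}
\item[(N1)] after crossing $Q$ with $|x|\le2$ and $y\ge0$, it never meets $B_-$;
\item[(N2)] after crossing $Q$ with $0\le x\le2$, it never meets $B'$.
\end{itemize}

A \emph{passage} is an orbit arc with no interior point in $D$ and with both ends in $[-2,2]^2\cup\{\sigma_-,\sigma_+\}$. An end at a singularity means convergence to it. Every regular orbit in $\Lambda$ meets $Q$ and is a concatenation of passages. A passage has \emph{type $\pm$} if it meets $B_\pm$, and \emph{type $0$} if it crosses $A_0$; exactly one of these occurs. The only passage from $\sigma_+$ ends at $(-1,0)$. So, by the list above and (N1), type $-$ never occurs after type $+$.

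Define compact invariant sets
\begin{align*}
H_+&=\{p\in\Lambda:\text{the orbit of $p$ misses }B_-\},\\
H_-&=\{p\in\Lambda:\text{the orbit of $p$ misses }B_+\cup B'\}.
\end{align*}
Then $\sigma_\pm\in H_\pm$. An orbit in $H_+\cap H_-$ has only passages of type $0$, so it is the periodic orbit through the origin of $Q$.

Every other orbit in $\Lambda$ is wandering. Indeed, such an orbit either meets $B'$ and later crosses $Q$ with $0<x<2$, or meets $B_-$ and later crosses $Q$ with $|x|<2$ and $y>0$. Nearby orbits do the same, and by (N2) or (N1) they never come back to $B'$ or $B_-$, respectively.

\step{Sectional-hyperbolicity}
Along passages of types $0$ and $+$, and at $\sigma_+$, the direction $\partial_x$ is invariant. Consider an arc of duration $t$ in a concatenation of such passages, or in $\{\sigma_+\}$. Let $\ell$ be the norm of $DX_t$ on this direction and $\Phi$ the map induced on the quotient. Norms are Euclidean in $(x,y,z)$.

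\begin{lemma}\label{est}
There is $C\ge1$, independent of $k$, such that if the arc crosses the gluing $n$ times, then
$$
\max\big\{\ell,\ |\det\Phi|^{-1},\ \ell\,\|\Phi^{-1}\|\big\}\le C(C/k)^ne^{-t}.
$$
The same holds for $-X$, with types $0$ and $-$, the singularity $\sigma_-$ and the direction $\partial_y$.
\end{lemma}

\begin{proof}
The three quantities are submultiplicative, and each gluing contributes $1/k$ to each of them. So we may assume $n=0$. By (C2) the arc spends a bounded time outside the region where the plug is linear. That part and the changes of coordinates cost a factor independent of $k$. In the linear region the rate along the invariant direction is $-4$, and the rates in the quotient are $3$ and $-2$. For $-X$ near $\sigma_-$ they are $-3$, and $2$ and $-1$. In both cases the three quantities decay at least like $e^{-t}$.
\end{proof}

We now also require $k\ge2C^2$. The bound is then at most $Ce^{-t}$ for all arcs, and at most $\frac12e^{-t}$ for a passage from $Q$ to $Q$.

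Over $H_+$, the continuous line field $E^s=\R\partial_x$ is thus contracting and dominated by its quotient. By the latter property the graph transform contracts the space of continuous complements of $E^s$. Its fixed point is an invariant plane field $F$. The action on $F$ is conjugate to $\Phi$ by a bounded isomorphism, so $F$ dominates $E^s$ and expands area. Hence $H_+$ is positively sectional-hyperbolic. In the same way $H_-$ is negatively sectional-hyperbolic.

\step{The homoclinic classes}
We have $y\ge0$ on $H_+\cap Q$. Indeed, a point with $y<0$ could only be followed by passages of type $0$, which multiply $y$ by $k$. By (C1) and the product structure, the passages of types $0$ and $+$ from $[-2,2]\times[0,2]$ to itself are described by the map
$$
\Pi(x,y)=
\begin{cases}
(x/k,\ ky), & y\in I_0=[0,2/k],\\
(-1-r(y)x,\ h(y)), & y\in[c-\delta,c),
\end{cases}
$$
for some $\delta>0$, where $h$ is a decreasing diffeomorphism onto $(0,2]$. Since $X=\partial_z$ on $Q$, we have $|h'|=|\det\Phi|$ and $r=\ell$. Lemma \ref{est} gives $|h'|\ge2$ and $0<r\le\frac12$, and also $r(y)\to0$ as $y\to c$. Put $I_1=[c-\delta,c]$ and extend $\Pi$ continuously by $\Pi(x,c)=(-1,0)$.

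The map $\Pi$ has two full branches, expanding in $y$ and contracting in $x$. So each sequence $(j_n)\in\{0,1\}^{\mathbb Z}$ is the itinerary of exactly one two-sided $\Pi$-orbit in $[-2,2]\times(I_0\cup I_1)$, and this orbit depends continuously on the sequence. Every point of $H_+\cap Q$ lies on such an orbit. If its flow orbit ends at $\sigma_+$, continue by the extension. If it begins at $\sigma_+$, precede $(-1,0)$ by the points $(0,c/k^n)$, $n\ge0$.

The constant sequence $1$ gives a periodic saddle $q$. A sequence with $j_n=1$ for all large $|n|$ gives an orbit avoiding $y=c$, since that value is followed only by zeros. It is therefore a flow orbit homoclinic to $q$. It is transverse, because $D\Pi$ preserves the horizontal direction, which is stable, so that the unstable direction never becomes horizontal. Such sequences are dense, so the homoclinic class $H(q)$ contains all the coded points. These include $H_+\cap Q$ and the point $(0,c)$, which converges to $\sigma_+$. Thus $H_+\subset H(q)$. Conversely, orbits homoclinic to $q$ lie in $\Lambda$ and miss $B_-$ by (N1). Hence $H_+=H(q)$.

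Similarly, $x\ge0$ on $H_-\cap Q$. A passage of type $-$ that misses $B'$ and ends in $Q$ has $u<0$. By (C1) it ends at some $x\le c'$, where $c'=1-\epsilon\eta_1$, with equality exactly when it comes from $\sigma_-$. Since $f^{-1}(x,y)=(-k(x-1),-1-y/k)$ on $f(A_{-1})$, the backward return map has the form of $\Pi$, with $x,y$ interchanged and $c'$ in place of $c$. Its extension sends $(c',y)$ to $(0,-1)$, the start of the only passage to $\sigma_-$. The same coding puts $H_-$ inside the homoclinic class of a saddle $q'$. Orbits homoclinic to $q'$ miss $B'$ by (N2), and they miss $B_+$ because they have arbitrarily late passages of type $-$. Hence $H_-=H(q')$.

Each of $H_\pm$ is transitive, contains a singularity and does not reduce to it. By Theorem \ref{A}, neither is sectional-hyperbolic in both senses. The other points of $\Lambda$ are wandering, so \eqref{cr} gives the stated nonwandering set. The limit sets of these points are nonwandering and lie in $\Lambda$, hence in $H_-\cup H_+$.

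\step{The star property}
We check the hypothesis of Lemma \ref{star} using \eqref{cr}. It holds on the hyperbolic orbits $O_1$ and $O_2$. It holds at the four singularities, since no two of the eigenvalues $(a,3,\pm2)$ add up to zero.

On a regular orbit of $\Lambda$, take a crossing point $p\in Q$. Suppose that $\beta=X(p)\wedge\xi$ has a bounded orbit, where $\xi=\xi_1\partial_x+\xi_2\partial_y$. If no passage of type $-$ follows $p$, then $\xi_2=0$, because the projection of $\beta$ along $\partial_x$ is multiplied by $|\det\Phi|\ge e^t/C$. Likewise, if no passage of type $+$ precedes $p$, then $\xi_1=0$. There are three cases.
\begin{itemize}
\item Both types $-$ and $+$ occur. Choosing $p$ between them gives $\xi=0$.
\item Type $-$ does not occur, so $\xi=\xi_1\partial_x$. If the orbit crosses $Q$ at arbitrarily early times $-t$, the norm of the bivector at those times is at least $|\xi_1|e^t/C$. Otherwise the orbit is the separatrix of $\sigma_+$, and the norm is of order $|\xi_1|e^{-3t}e^{4t}$. Either way $\xi_1=0$.
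\item Type $+$ does not occur, so $\xi=\xi_2\partial_y$. If the orbit crosses $Q$ at arbitrarily late times $t$, the norm at those times is at least $|\xi_2|e^t/C$. Otherwise the orbit converges to $\sigma_-$ along the axis of the plug, and the norm is of order $|\xi_2|e^{-2t}e^{3t}$. Either way $\xi_2=0$.
\end{itemize}
So $\beta=0$, and $X$ is star. \qed

\section{Proof of Proposition \ref{D}}

\noindent
By Lemma \ref{split}, the orbit $P$ is hyperbolic and $W^u(P)$ is tangent to $F$ along $P$. (Here $W^s$ and $W^u$ denote invariant manifolds of whole orbits.) Since $H_+$ is connected and differs from $P$, it has hyperbolic periodic points outside $P$ and arbitrarily close to $P$.

The points of $H_+$ have local strong stable manifolds tangent to $E^s$, of uniform size and varying continuously in the $C^1$ topology \cite{HPS}. Hence $W^s(P_+)$ meets $W^u(P)$ transversally for some hyperbolic periodic orbit $P_+\subset H_+\setminus P$. Reversing time, $W^u(P_-)$ meets $W^s(P)$ transversally for some hyperbolic periodic orbit $P_-\subset H_-\setminus P$. By the inclination lemma \cite{PM}, there is a point $p\in W^u(P_-)\cap W^s(P_+)$.

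Its limit sets $P_-$ and $P_+$ are distinct and lie in the chain transitive set $H_-\cup H_+$. So $p$ is regular, nonperiodic, and in the chain recurrent class of $P$. If $p\in H_+$, then $P_-=\alpha(p)\subset H_+\cap H_-=P$, which is false. In the same way $p\notin H_-$. \qed

\end{document}
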